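\documentclass{amsart}
\usepackage{amssymb}

\title{Quantum Bruhat graph and symplectic path Schubert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\M{\mathbb{M}}
\def\<{\langle}
\def\>{\rangle}
\def\QH{\mathrm{QH}}
\def\HH{\mathrm{H}}
\def\wnot{{w_\mathrm{o}}}
\def\E{\mathcal{E}}
\def\S{\mathfrak{S}}
\def\s{\sigma}
\def\eps{\varepsilon}
\def\dmin{d_\mathrm{min}}
\def\ev{\mathrm{ev}}
\def\Fix{\mathrm{Fix}}
\def\Sp{\mathrm{Sp}}
\def\SL{\mathrm{SL}}
\def\pa{\mathsf{a}}
\def\pb{\mathsf{b}}
\def\pc{\mathsf{c}}
\def\pd{\mathsf{d}}

\begin{document}

\begin{abstract}
We determine all monomials in the quantum parameters that occur in the quantum
product of two Schubert classes on any symplectic flag manifold $\Sp_{2n}/P$.
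They are read off from the paths in the quantum Bruhat graph whose edge labels
satisfy an explicit condition. The proof uses a quantum Pieri formula in type
$C$ and a symplectic version of Postnikov's path Schubert polynomials, which
encodes all 3-point Gromov-Witten invariants of $\Sp_{2n}/B$.

For an arbitrary $G/P$, we show that each non-minimal monomial in a quantum
product is another of its monomials times the weight of a single edge. This
leads to the classification of the spaces $G/P$ of Picard rank one on which the
powers of $q$ always form an interval.
\end{abstract}

\maketitle

\section{Introduction}

The Bruhat order tells us when the product of two Schubert classes in
$\HH^*(G/P)$ is nonzero. The quantum version of this question, due to Fulton and
Woodward~\cite{FW}, asks which monomials $q^d$ occur in the product $\s_u*\s_v$
in the small quantum cohomology ring. Postnikov~\cite{P1} approached it through
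the {\it quantum Bruhat graph\/} of~\cite{BFP}. He proved that, for $G/B$, there
is a unique minimal monomial. For $\SL_n/B$ he found all the monomials: they are
the weights of paths with admissible edge labels. This follows from the main
theorem of~\cite{P1}, which recovers the Gromov-Witten invariants of $\SL_n/B$
from {\it path Schubert polynomials}.

The minimal monomial is now well understood. It is unique for every
$G/P$~\cite{BCLM}; see~\cite{SW,GGG,HY} for explicit formulas and the associated
geometry. To our knowledge, the whole set of monomials has been described in only
one other family of cases. For Grassmannians~\cite{P2} and, more generally, for
cominuscule spaces~\cite{BCMP2}, the exponents form an explicit interval. In
general the set of exponents need not be convex or have a unique maximal
element~\cite{BCMP2}.

In this article we extend Postnikov's main theorem to $\Sp_{2n}/B$
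(Theorem~\ref{th:main}), and we solve the problem of Fulton and Woodward for all
$\Sp_{2n}/P$ (Corollaries~\ref{cor:B} and~\ref{cor:P}). As in type $A$, whether
a path is admissible depends only on its sequence of labels.

We also strengthen the theorem on the minimal monomial in all Lie types.
Starting from any monomial in $\s_u*\s_v$, one can descend to the minimal one
through monomials that occur, dividing at each step by the weight of one edge
(Theorem~\ref{th:descent}). Consequently, the interval property of~\cite{BCMP2}
holds for all symplectic Grassmannians, and we determine exactly which spaces of
Picard rank one have it (Corollary~\ref{cor:interval}).

Our construction follows the plan of~\cite{P1}: a class that involves every
Schubert class, and no quantum parameters, is factored into classes with positive
multiplication rules. We need two such rules. The first is a quantum Pieri
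formula for the Chern classes of the tautological subbundles on $\Sp_{2n}/B$.
Related formulas were given in~\cite{BS,KM} for classical cohomology, and
in~\cite{LL2} for isotropic Grassmannians. We prove it by checking a recursion
that comes from Peterson's action of the affine nil-Hecke ring~\cite{LS}. This
method was used in type $A$ by Fan, Guo, Li, and Xiong~\cite{FGLX}. The second
rule reduces quantum multiplication by a Lagrangian Schubert class to classical
multiplication. It is in the spirit of the type $A$ reduction of Leung and
Li~\cite{LL1} and of the work of He and Lam~\cite{HL}.

One would like a description by admissible paths in every Lie type. We have not
found one for the remaining orthogonal and exceptional groups. For them we prove
only the results of Section~\ref{sec:general}.

\section{Quantum cohomology of $G/P$}
\label{sec:general}

This section applies to all Lie types. After fixing notation and recalling the
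quantum Chevalley formula, we prove that the monomials in a quantum product are
linked by edge weights. Then we specialize to Picard rank one.
\medskip

Let $G$ be a simply connected complex simple Lie group. We write $\Phi_+$ for
the positive roots, $\alpha_i$ for the simple roots, $\omega_i$ for the
fundamental weights, $\theta$ for the highest root, and $\wnot$ for the longest
element of the Weyl group $W$. A parabolic subgroup $P\supseteq B$ has a root
system $\Phi_P$ and a Weyl group $W_P$. The Schubert classes $\s_w$ of $G/P$ are
indexed by the set $W^P$ of minimal coset representatives, and $\s_w^\vee$ is the
Poincar\'e dual basis. A {\it degree\/} $d$ is an element of the coroot lattice,
taken modulo the coroots of $\Phi_P$. In $\QH^*(G/P)$ we have
$$
\s_u*\s_v=\sum_{w,\,d}\<\s_u,\s_v,\s_w^\vee\>_d\;q^d\,\s_w ,
$$
with nonnegative integer coefficients. The monomial $q^d$ {\it occurs\/} in this
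product if its coefficient is a nonzero class. One of the monomials that occur,
$q^{\dmin}$, divides all the others~\cite{P1,BCLM}.

The {\it quantum Bruhat graph\/} $\Gamma_P$ has vertex set $W^P$. Let
$\alpha\in\Phi_+\setminus\Phi_P$, and let $v\in W^P$ represent $us_\alpha W_P$.
There is an edge $u\to v$ with {\it label\/} $\alpha$ in two cases. If
$\ell(v)=\ell(u)+1$, the edge has weight $1$. If
$\ell(v)=\ell(u)+1-\deg q^{\alpha^\vee}$, it has weight $q^{\alpha^\vee}$ and is
called a {\it quantum edge}. The weight of a path is the product of its edge
weights. The quantum Chevalley formula~\cite{FW} reads
\begin{equation}
\s_{s_i}*\s_u=\sum_{u\stackrel{\alpha}{\to}v}
\<\omega_i,\alpha^\vee\>\;\mathrm{weight}(u\stackrel{\alpha}{\to}v)\;\s_v .
\label{eq:Chevalley}
\end{equation}

\begin{theorem}
Suppose that $q^d$ occurs in $\s_u*\s_v\in\QH^*(G/P)$ and $d\ne\dmin$. Then
$q^{d-e}$ also occurs, where $q^e$ is the weight of some quantum edge of
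$\Gamma_P$.
\label{th:descent}
\end{theorem}

One cannot require $e$ to be a simple coroot. For example,
$\s_{s_2}*\s_{4231}=\s_{4321}+q_1q_2q_3$ in $\QH^*(\SL_4/B)$.

\begin{proof}
Let $M\subset\overline M_{0,3}(G/P,d)$ consist of the stable maps that send the
first two marked points to general translates of the Schubert varieties of $\s_u$
and $\s_v$. It is irreducible and normal \cite[Corollaries~3.1 and~3.3]{BCMP1}.
The coefficient of $q^d$ in $\s_u*\s_v$ is $(\ev_3)_*[M]$, so $\ev_3$ is
generically finite on $M$. Put $N=\dim M$, and let $H$ be an ample class on
$G/P$.

Let $D$ be the sum of the boundary divisors in which one side carries the marked
points $1,2$ and the other side carries the point $3$ and has positive degree.
By the genus zero topological recursion relation, $D$ represents the cotangent
class $\psi_3$, and
\begin{equation}
\int_M D\cdot\ev_3^*H^{N-1}=\sum_{e>0}\sum_w
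\<\s_u,\s_v,\s_w\>_{d-e}\,\<\s_w^\vee,H^{N-1}\>_e .
\label{eq:TRR}
\end{equation}
Kleiman's theorem gives $M\not\subset D$. On the other hand, $M$ meets $D$: take
a stable map of degree $\dmin$ satisfying the two incidence conditions, and attach
a curve of degree $d-\dmin$ at its third marked point. So $D|_M$ is a nonzero
effective $\Q$-Cartier divisor.

We claim that $\psi_3$ has nonnegative degree on every complete curve contracted
by $\ev_3$. After a finite base change, such a curve carries a family of stable
maps in which the nodes of the generic fiber are sections. Let $\Sigma$ be the
component of the total space containing the third section $s$. The degree of
$\psi_3$ is $-s^2$. If $\Sigma$ is mapped to a point, then $\Sigma$ with its
special points is a family of stable pointed curves, and cotangent classes are nef
on their moduli space. Otherwise the pullback of $H$ to a resolution of $\Sigma$
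is nef, is numerically nonzero, and has degree $0$ on $s$. The Hodge index theorem
then gives $s^2\le0$. This proves the claim.

Suppose that (\ref{eq:TRR}) vanishes. Then each component of $D|_M$ is
exceptional for the birational map in the Stein factorization of $\ev_3|_M$. By
the claim, $D|_M$ is nef relative to this map. The negativity lemma
\cite[Lemma~3.39]{KoM} says that an effective, exceptional, relatively nef divisor
is zero, a contradiction.

Thus some term in (\ref{eq:TRR}) is nonzero. Its first factor shows that
$q^{d-e}$ occurs in $\s_u*\s_v$. By the divisor axiom, its second factor shows
that $q^e$ occurs in $H*\s_w^\vee$. So $q^e$ is the weight of a quantum edge,
by~(\ref{eq:Chevalley}).
\end{proof}

\begin{corollary}
Let $P$ be the maximal parabolic subgroup associated with $\omega=\omega_k$, and
put $m=\<\omega,\theta^\vee\>$. In any product $\s_u*\s_v$, consecutive exponents
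of $q$ differ by at most $m$. The exponents form an interval for all $u,v$ if and
only if $m=1$ or $\omega=\theta$. In all other cases, some product has exactly the
exponents $0$ and $m$.
\label{cor:interval}
\end{corollary}

We have $m=1$ for cominuscule spaces and for all symplectic Grassmannians. A gap
appears, for instance, on the orthogonal Grassmannian $\mathrm{OG}(3,9)$.

\begin{proof}
Put $c=\deg q$, and identify $w\in W^P$ with the weight $\mu=w\omega$. The set
$R=\{\beta\in\Phi:\<\mu,\beta^\vee\>>0\}$ has sum $c\mu$, and $\ell(\mu)$ is the
number of negative roots in $R$. Let $\gamma\in\Phi_+$ with
$e=\<\mu,\gamma^\vee\>>0$, and let $R'=R\setminus s_\gamma R$. Then $\gamma\in R'$,
and $\<\beta,\gamma^\vee\>\ge1$ for all $\beta\in R'$. Since $R\setminus R'$ is
stable under $s_\gamma$, we get
\begin{equation}
\ell(s_\gamma\mu)-\ell(\mu)\le|R'|\le
\sum_{\beta\in R'}\<\beta,\gamma^\vee\>-1=ce-1 .
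\label{eq:length}
\end{equation}
The quantum edges of weight $q^e$ are the arrows $s_\gamma\mu\to\mu$ for which
equality holds throughout. This always happens for $\gamma=\theta$. Indeed, any
root $\beta\ne\theta$ with $\<\beta,\theta^\vee\>>0$ satisfies
$\<\beta,\theta^\vee\>=1$, $\beta>0$, and $s_\theta\beta<0$.

Let us check that equality forces $e\le m$. A long root $\beta$ is conjugate to
$\theta$, so $\<\mu,\beta^\vee\>\le m$. This settles the case of long $\gamma$.
If $\gamma$ is short, choose a long root $\beta$ with $\<\gamma,\beta^\vee\>=1$,
and put $\beta'=-s_\gamma\beta$. Then $\gamma^\vee=\beta^\vee+\beta'^\vee$. If
$e>m$, both $\beta$ and $\beta'$ lie in $R$, so $\beta\in R'$. Since
$\<\beta,\gamma^\vee\>\ge2$, the second inequality in (\ref{eq:length}) is strict.
The first assertion and the case $m=1$ now follow from Theorem~\ref{th:descent}.

If $\omega=\theta$, then $\dim G/P=\ell(-\theta)=2c-1$. For degree reasons, two
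exponents in a product differ by at most $1$.

Finally, let $m\ge2$ and $\omega\ne\theta$. Then $\<\alpha_k,\theta^\vee\>=0$,
since otherwise $\theta-\omega$ would be a nonzero dominant weight and
$2=\<\theta,\theta^\vee\>>m$. Let $u\omega=s_\theta\omega=\omega-m\theta$, so that
$\ell(u)=cm-1$. There is an edge $u\to1$ of weight $q^m$. There is also an edge
$u\to s_ku$ of weight $1$, because $\<u\omega,\alpha_k^\vee\>=1$.

Suppose that an edge of weight $q^e$, $0<e<m$, leads from $u\omega$ to
$\mu=u\omega+e\gamma$. Then $\ell(\mu)=c(m-e)$. From $\<u\omega,\gamma^\vee\>=-e$
we get $\gamma\ne\theta$ and $\<\gamma,\theta^\vee\>=1$. Hence $\nu=s_\theta\mu$
has $\<\nu,\theta^\vee\>=m-e>0$, and the equality in (\ref{eq:length}) gives
$\ell(\nu)=1$. So $\nu=\omega-\alpha_k$ and $\<\nu,\theta^\vee\>=m$, a
contradiction. Thus $\s_{s_k}*\s_u$ has exactly the exponents $0$ and $m$.
\end{proof}

\section{Symplectic flag manifold and Pieri operators}
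\label{sec:pieri}

From now on $G=\Sp_{2n}$ and $\Gamma=\Gamma_B$. In this section we model $\Gamma$
by particles on a line and state Peterson's theorem in this model. Then we prove
the quantum Pieri formula.
\medskip

Order the {\it colors\/} as $1<\dots<n<\bar n<\dots<\bar1$, and put
$\eps_{\bar a}=-\eps_a$. The positive roots are $\eps_a-\eps_b$ for colors $a<b$.
The coroot lattice is $\Z^n$, and $W$ consists of signed permutations. Let
$S_k\subset W$ be generated by $s_1,\dots,s_{k-1}$. Define classes $x_a$ by
$\s_{s_k}=x_1+\dots+x_k$. The Chern classes of the dual tautological bundle of rank
$k$ are the elementary symmetric polynomials
$$
e_m^{(k)}=e_m(x_1,\dots,x_k)=\s_{s_{k-m+1}\cdots s_{k-1}s_k}.
$$
The last equality is checked by applying divided differences.

A {\it site\/} is an element of $\Z+\frac12$. A {\it configuration\/} is a vector
$X=(X_1,\dots,X_n)$ of sites such that the numbers $\pm X_a$ are distinct modulo
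$2n$. Put $X_{\bar a}=-X_a$, and place a {\it particle\/} $(a,j)$ of color $a$ at
$X_a+2nj$, for every color $a$ and every $j\in\Z$. Each site then holds one
particle. The picture is symmetric under translations by $2n\Z$ and under mirror
reflections in the points of $n\Z$. Each alcove of the arrangement of hyperplanes
$\alpha\in2n\Z$ in $\R^n$ contains exactly one configuration.

Let $X^1=(\frac12-n,\dots,-\frac32,-\frac12)$ and $X^w_a=X^1_{w(a)}$. Every
configuration has a unique expression $X=X^w+2nd$ with $w\in W$ and $d\in\Z^n$. We
put
$$
\s_X=q^d\s_w,\qquad
N_\alpha(X)=\lceil\alpha(X)/2n\rceil=\<\alpha,d\>+[w\alpha<0],\qquad
\ell(X)=\sum_{\alpha\in\Phi_+}N_\alpha(X).
$$
Here $[\,\cdot\,]$ is $1$ for a true statement and $0$ for a false one. The $\s_X$
form a basis of $\QH^*(G/B)[q^{-1}]$, and $\ell(X)=\deg\s_X$.

A {\it jump\/} with label $\beta\in\Phi_+$ reflects $X$ in a hyperplane
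$\beta=2nj$ with $2nj>\beta(X)$. For $\beta=\eps_a-\eps_b$, it exchanges a particle
of color $a$ with a particle of color $b$ on its right, and does the same to their
translates and mirror images. We have
$\ell(s_\beta)\le\deg q^{\beta^\vee}-1$ by \cite[Lemma~4.3]{BFP}. It follows that
every jump increases $\ell$, and that the jumps increasing $\ell$ by exactly $1$
are the lifts of the edges of $\Gamma$. We therefore view a path of weight $q^d$
from $u$ to $v$ as a path from $X^u$ to $X^v+2nd$, and we also allow its translates
by $2n\Z^n$. By \cite[Proposition~5.7]{Len}, an edge with label $\eps_a-\eps_b$
has the following properties.
\begin{itemize}
\item[(B1)] The exchanged particles are less than $2n$ apart, and no particle
between them has a color strictly between $a$ and $b$.
\item[(B2)] If $a$ is unbarred, $b$ is barred, and $b\ne\bar a$, then no multiple
of $n$ lies between the exchanged particles.
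\end{itemize}

The permutations $\zeta$ of the sites that commute with $p\mapsto-p$ and
$p\mapsto p+2n$ form the affine Weyl group. It acts simply transitively on
configurations, coordinate by coordinate. Its generator $s_i$, $0\le i\le n$,
interchanges the sites $j\pm\frac12$ for all $j\equiv\pm(n-i)\pmod{2n}$, and it
moves $X$ to an adjacent alcove.

Let $\Lambda=\Z[t_1,\dots,t_n]$. Define $t_p\in\Lambda$ for every site $p$ by
$t_{X^1_a}=t_a$, $t_{-p}=-t_p$, and $t_{p+2n}=t_p$. A generator $s$ acts by
$s(t_p)=t_{s(p)}$. Put $\partial_sf=(f-sf)/(t_p-t_{p+1})$, where $s$ interchanges
$p$ and $p+1$. The localized torus-equivariant quantum cohomology
$\M=\QH_T^*(G/B)[q^{-1}]$ is a free $\Lambda$-module on the $\s_X$. Define
$$
\delta_s(f\s_X)=\partial_s(f)\,\s_X+[\ell(sX)<\ell(X)]\,s(f)\,\s_{sX}.
$$
Let $\delta_\zeta$ be the product of these operators along a reduced word for
$\zeta$. A reduced word crosses each hyperplane separating $X$ from $\zeta X$
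once, and crosses no others. Hence
\begin{equation}
\delta_\zeta\s_X=
[N_\alpha(\zeta X)\le N_\alpha(X)\text{ for all }\alpha\in\Phi_+]\;\s_{\zeta X}.
\label{eq:delta}
\end{equation}
We will use the following form of Peterson's theorem
\cite[Theorems~6.2 and~9.1]{LS}.
\begin{itemize}
\item[(P)] If $Z_1<\dots<Z_n<0$, then multiplication by $\s_Z$ on $\M$ is an
operator $\sum_\zeta j_Z^\zeta\,\delta_\zeta$, with coefficients
$j_Z^\zeta\in\Lambda$.
\end{itemize}
In the notation of~\cite{LS}, the class $q^d\s_w$ corresponds to $\xi_{wt_d}$, and
these $Z$ correspond to the affine Grassmannian elements.

\medskip
Fix $1\le k\le n$. Let us call a path {\it $k$-admissible\/} if its labels,
truncated to their first $k$ coordinates, are linearly independent vectors with
nonnegative entries.

Call the colors $k+1,\dots,n$ and their bars {\it neutral}. A pair of
configurations $(X,Y)$ defines a permutation $g$ of the particles: $g(\pa)$ is the
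particle whose site in $X$ is the site of $\pa$ in $Y$. The pair is {\it good\/} if
every cycle of $g$ is finite and contains at most one neutral particle. It is
{\it forward\/} if $X_a\le Y_a$ for all $a\le k$. For a good pair, let $c(X,Y)$
count the nontrivial cycles that contain no neutral particle and are not their own
mirror image. Cycles are counted up to translations and mirror reflections.

We also regard $g$ as the affine symmetry of the arrangement that takes $X$ to
$Y$. A point $\xi\in\R^n$ is fixed by $g$ if and only if the function
$(a,j)\mapsto\xi_a+2nj$ is constant on cycles. Thus a pair is good if and only if
$\Fix(g)$ is nonempty and projects onto the space of the last $n-k$ coordinates.
In that case the codimension of $\Fix(g)$ is
\begin{equation}
r(X,Y)=k-c(X,Y)-\#\{a\le k:X_a=Y_a\}.
\label{eq:rank}
\end{equation}

\begin{lemma}
If $(X,Y)$ is good and forward, then $\ell(Y)-\ell(X)\ge r(X,Y)$. There is a
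$k$-admissible path from $X$ to $Y$ if and only if $(X,Y)$ is good and forward and
equality holds.
\label{le:cycles}
\end{lemma}

\begin{proof}
A product of reflections with linearly independent roots fixes exactly the
intersection of their hyperplanes. This intersection projects onto the last $n-k$
coordinates if and only if the truncated roots are independent. So the endpoints of
a $k$-admissible path form a good pair, and $r$ is the length of the path. The pair
is forward because a jump adds to $X$ a positive multiple of its label.

Now let $(X,Y)$ be good and forward, with $X\ne Y$. Choose a nontrivial cycle, and
let $p'$ be the rightmost site that it occupies. In passing from $X$ to $Y$, some
particle $\pa$ moves from $p<p'$ to $p'$, and some particle $\pb$ moves from $p'$
to $p''<p'$. The color $a$ of $\pa$ is neutral or at most $k$. The color $b$ of
$\pb$ is neutral or at least $\bar k$. They are not both neutral, so
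$\beta=\eps_a-\eps_b$ is a positive root whose truncation is nonnegative.

If $p''\le p$, exchange $\pa$ and $\pb$ in $X$. This is a jump $X\to X'$ with label
$\beta$, and $(X',Y)$ is forward. If $p''>p$, exchange them in $Y$. This gives $Y'$
and a jump $Y'\to Y$ with label $\beta$, and $(X,Y')$ is forward. In both cases the
hyperplane of the jump contains $\Fix(g)$, since $\pa$ and $\pb$ lie in one cycle.
The new permutation $g'$ fixes $\pa$ or $\pb$. Hence $\Fix(g)$ is a proper
hyperplane section of $\Fix(g')$. So the new pair is good, and its value of $r$ is
smaller by $1$.

By induction, $X$ is joined to $Y$ by $r(X,Y)$ jumps whose hyperplanes intersect in
$\Fix(g)$. This proves the inequality. In the case of equality all these jumps are
edges, and they form a $k$-admissible path.
\end{proof}

Define the {\it Pieri operator\/} $\E_m^{(k)}$ by
$$
\E_m^{(k)}\s_X=\sum_Y2^{c(X,Y)}\,\s_Y .
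$$
The sum is over the distinct endpoints $Y$ of the $k$-admissible paths of length
$m$ that start at $X$.

\begin{theorem}
For $0\le m\le k\le n$, the operator $\E_m^{(k)}$ is quantum multiplication by
$e_m^{(k)}$.
\label{th:pieri}
\end{theorem}

\begin{proof}
Let $y$ be a variable. For a good forward pair, put
$$
F_{X,Y}=(2y)^{c(X,Y)}\prod_{a\le k,\ X_a=Y_a}(y-t_{X_a}),
$$
and put $F_{X,Y}=0$ for all other pairs. We first show that, for every generator
$s$,
\begin{equation}
\partial_sF_{X,Y}=F_{sX,Y}-s(F_{X,sY}).
\label{eq:recursion}
\end{equation}
The pairs $(sX,Y)$ and $(X,sY)$ define the same permutation $g'$. It is the product
of $g$ with the exchange of the particles on the sites interchanged by $s$. Call
$a\le k$ {\it critical\/} if $X_a=Y_a$ and this site is moved by $s$. Up to
symmetry $s$ interchanges a single pair of sites, so there are at most two critical
colors.

Suppose that there are none. Then $F_{X,Y}$ is $s$-invariant. Also
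$sX_a\le Y_a$ is equivalent to $X_a\le sY_a$ for each $a\le k$, because $s$
reverses the order only within an interchanged pair. So $F_{sX,Y}=s(F_{X,sY})$, and
both sides of (\ref{eq:recursion}) vanish.

Suppose that $a$ is critical. Write $X_a=p$ and $s(p)=p+\eta$ with $\eta=\pm1$, so
that $\partial_st_p=\eta$. The permutation $g'$ is obtained from $g$ by inserting
the fixed particle at $p$ into the cycle of the particle at $p+\eta$, and doing the
same for their symmetric images. Hence the three pairs in (\ref{eq:recursion}) are
all good or all not good. In each interchanged pair of sites, one site holds the
color $a$ or $\bar a$ in both $X$ and $Y$. So for a noncritical $a'\le k$, the
sites $X_{a'}$ and $Y_{a'}$ do not both lie in one such pair. Therefore the
inequalities
$$
X_{a'}\le Y_{a'},\qquad sX_{a'}\le Y_{a'},\qquad X_{a'}\le sY_{a'}
$$
are equivalent. We may assume that they hold and that the pairs are good, since
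otherwise all three terms vanish. For the color $a$ itself, $sX_a\le Y_a$ means
$\eta=-1$, and $X_a\le sY_a$ means $\eta=1$. Below, $h$ denotes an $s$-invariant
factor. There are three cases.
\begin{itemize}
\item The color $a$ is the only critical one. Then $F_{X,Y}=(y-t_p)h$, and the
insertion does not change $c$. Both sides of (\ref{eq:recursion}) equal $-\eta h$.
\item There is a second critical color, at a site congruent to $p+\eta$ modulo
$2n$. Then $F_{X,Y}=(y-t_p)(y-t_{p+\eta})h$ is $s$-invariant. The two colors are
moved in opposite directions by $s$, so neither pair on the right is forward. Both
sides vanish.
\item There is a second critical color, at a site congruent to $-p-\eta$. Then
$F_{X,Y}=(y-t_p)(y+t_{p+\eta})h$. The two colors are moved in the same direction,
and the insertion increases $c$ by $1$. Both sides equal $-2\eta yh$.
\end{itemize}
This proves (\ref{eq:recursion}).

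Let $F^\circ_{X,Y}$ be the homogeneous component of $F_{X,Y}$ of degree
$k-\ell(Y)+\ell(X)$. By (\ref{eq:rank}) and Lemma~\ref{le:cycles}, there is no
component of lower degree. Taking components of degree $k-\ell(Y)+\ell(X)-1$ in
(\ref{eq:recursion}) gives
$$
\partial_sF^\circ_{X,Y}=[\ell(sX)<\ell(X)]\,F^\circ_{sX,Y}
-[\ell(sY)>\ell(Y)]\,s(F^\circ_{X,sY}).
$$
This says that the $\Lambda[y]$-linear operator
$E:\s_X\mapsto\sum_YF^\circ_{X,Y}\s_Y$ commutes with every $\delta_s$. For $Z$ as
in (P), we obtain $E(\s_Z)=E(\s_Z*1)=\s_Z*E(1)$. Since $E$ also commutes with all
$q^d$, it is multiplication by $E(1)$. At $t=0$, Lemma~\ref{le:cycles} gives
$E=\sum_my^{k-m}\E_m^{(k)}$.

It remains to show that $\E_m^{(k)}(1)=e_m^{(k)}$. Let $k^+$ be the color following
$k$. We claim that the only $k$-admissible path of length $m$ from $1$ has labels
$\eps_k-\eps_{k^+},\dots,\eps_{k-m+1}-\eps_{k^+}$ and ends at
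$s_{k-m+1}\cdots s_k$. At this vertex the colors $1,\dots,k-m,k^+$ occupy
consecutive sites, in this order. By independence, the next label is
$\eps_a-\eps_b$ with $a\le k-m$ and $b>k$. Then (B1) forces $a=k-m$ and $b=k^+$,
which proves the claim by induction. The resulting nontrivial cycles contain a
neutral particle if $k<n$, and are their own mirror images if $k=n$. So $c=0$.
\end{proof}

\begin{lemma}
Let $k<n$ and $u\in S_k$. Every $k$-admissible path from $u$ has weight $1$ and
stays in $S_{k+1}$.
\label{le:classical}
\end{lemma}

\begin{proof}
We show by induction that the current vertex is $X=X^w$ with $w\in S_{k+1}$, and
that the labels used so far are $\eps_a-\eps_{k+1}$ for $a$ in some set
$I\subset\{1,\dots,k\}$. We also show that each $a\le k$ outside $I$ has a
{\it witness}, meaning a color $a'$ with $a<a'\le k+1$ and $X_a<X_{a'}$. Initially
$k+1$ is a witness for every $a$.

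The next label is $\eps_a-\eps_b$ with $a\le k$, $a\notin I$, and $b>k$. If
$b>k+1$, or if $b=k+1$ and $X_{k+1}<X_a$, then the witness of $a$ violates (B1). So
$b=k+1$ and $X_a<X_{k+1}$. This edge has weight $1$ and stays in $S_{k+1}$. Another
color $a''$ can lose its witness only if $k+1$ jumps over it. In that case $a''<a$
by (B1), and $a$ becomes its witness.
\end{proof}

\section{Lagrangian Schubert classes}

Next we treat the classes pulled back from the Lagrangian Grassmannian. We show
that quantum multiplication by them is governed by paths with distinct labels, and
that its coefficients are classical structure constants.
\medskip

These classes are the $\s_w$ with $w\in W^L$, where
$W^L=\{w:X^w_1<\dots<X^w_n\}$. A path is {\it Lagrangian\/} if each of its labels
is $\eps_a-\eps_b$ with $a$ unbarred and $b$ barred. Put $\tau X=X+(n,\dots,n)$.
This translation increases $N_\alpha$ by $1$ for these roots, and it preserves
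$N_\alpha$ for the other positive roots.

\begin{lemma}
The labels of a Lagrangian path from $X$ to $Y$ are distinct if and only if
\begin{equation}
N_\alpha(Y)\le N_\alpha(\tau X)\quad\text{for all }\alpha\in\Phi_+ .
\label{eq:ineq}
\end{equation}
\label{le:distinct}
\end{lemma}

\begin{proof}
By (B2), the exchange made by an edge and its mirror image either coincide or take
place in disjoint intervals. So we may perform them one at a time, each together
with its translates. Every exchange moves an unbarred particle to the right and a
barred particle to the left, and it obeys (B1). Among unbarred particles, only a
larger color can overtake a smaller one. Among barred particles, which move left,
only a smaller color can overtake a larger one. In particular, (\ref{eq:ineq})
always holds for $\alpha=\eps_a-\eps_b$ with $a<b\le n$. The remaining inequalities
say that no unbarred particle passes two barred particles of the same color. They
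clearly forbid a repeated label.

Conversely, let the labels be distinct. Denote the translate of a particle by $2n$
by a prime. Consider the first exchange that violates (\ref{eq:ineq}), and let it
exchange the unbarred particle $\pa$ with the barred particle $\pb'$.

We claim that $\pa$ has already passed $\pb$. By the symmetry between barred and
unbarred particles, we may assume that the violation is caused by $\pa$ passing a
barred particle $\pc'$, having earlier passed $\pc$. Either $\pc'=\pb'$, or $\pc'$
lies between $\pa$ and $\pb'$ and has a larger color than $\pb'$. In the latter
case $\pc$ is to the left of $\pb$, and it has always been so, since it cannot
overtake $\pb$. Thus $\pa$ started to the left of $\pb$. It is now to the right of
$\pb$ by (B1), which proves the claim.

Since the labels are distinct, $\pa$ did not pass $\pb$ by being exchanged with it.
By symmetry again, we may assume that $\pa$ jumped over $\pb$ while being exchanged
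with a barred particle $\pd$ of smaller color than $\pb$. Since then, $\pd$ has
remained to the left of $\pb$. So $\pd'$ is to the left of $\pb'$, and by (B1) it
is not between $\pa$ and $\pb'$. Hence $\pa$ has already passed both $\pd$ and
$\pd'$, contrary to our choice of the exchange.
\end{proof}

\begin{proposition}
The term $q^d\s_v$ appears in $\s_w*\s_u$ for some $w\in W^L$ if and only if there
is a Lagrangian path with distinct labels of weight $q^d$ from $u$ to $v$. In this
case $d\in\{0,1\}^n$, and $d_a=0$ whenever $u(a)$ is unbarred.

Define $u'$ and $v'$ as follows. Change the signs of $u(a)$ and $v(a)$ for all $a$
with $d_a=1$. Then permute the positions in both words simultaneously, so that the
second word lies in $W^L$. For every $w\in W^L$, the coefficient of $q^d\s_v$ in
$\s_w*\s_u$ equals the coefficient of $\s_{v'}$ in the classical product
$\s_w\cdot\s_{u'}$.
\label{pr:lagrangian}
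\end{proposition}

\begin{proof}
The translation $\tau$ preserves edges and their labels. So $\s_X\mapsto\s_{\tau X}$
commutes with the operators (\ref{eq:Chevalley}). These generate $\QH^*(G/B)$ over
$\Q[q]$, so this map commutes with all quantum multiplications. (It is the Seidel
operator, cf.~\cite{CMP}.) For $w\in W^L$, the configuration $Z=\tau^{-1}X^w$
satisfies the hypothesis of (P), and $\s_w*\s_X=\s_Z*\s_{\tau X}$. Write
$Y=\zeta(\tau X)$. By (P) and (\ref{eq:delta}),
\begin{equation}
\text{the coefficient of $\s_Y$ in $\s_w*\s_X$ is }
\begin{cases}
j_Z^\zeta|_{t=0}&\text{if (\ref{eq:ineq}) holds,}\\
0&\text{otherwise.}
\end{cases}
\label{eq:j}
\end{equation}

Let $X=X^u$ and $Y=X^v+2nd$. Suppose that $\s_Y$ appears in $\s_w*\s_X$. The class
$\s_w$ appears in a quantum power of $\s_{s_n}$. By positivity and
(\ref{eq:Chevalley}), there is a Lagrangian path from $X$ to $Y$. Its labels are
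distinct by (\ref{eq:j}) and Lemma~\ref{le:distinct}.

Conversely, suppose that such a path exists. Then $X_a\le Y_a$ for all $a\le n$,
and (\ref{eq:ineq}) holds. For $\alpha=2\eps_a$ this gives
$\lceil Y_a/n\rceil\le\lceil X_a/n\rceil+1$. So either $d_a=0$, or else $d_a=1$ and
$0<X_a<n<Y_a<2n$. In the second case, replace $(X_a,Y_a)$ by $(-X_a,2n-Y_a)$. This
keeps the inequality $X_a\le Y_a$. It also keeps the equation $\zeta(X_a+n)=Y_a$,
because $\zeta$ commutes with $p\mapsto2n-p$. After permuting the coordinates, we
arrive at the pair $(X^{u'},X^{v'})$, with the same $\zeta$. This pair satisfies
(\ref{eq:ineq}) since $v'\in W^L$. Now (\ref{eq:j}) gives the equality of
coefficients.

Finally, $u'(a)\le v'(a)$ for all $a\le n$, so $u'\le v'$ in the Bruhat order. The
Richardson variety of $[u',v']$ meets the Schubert cell of $v'$. That cell maps
injectively to the Lagrangian Grassmannian, because $v'\in W^L$. So the class of
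the Richardson variety has nonzero pushforward. This means that $\s_{v'}$ appears
in $\s_w\cdot\s_{u'}$ for some $w\in W^L$.
\end{proof}

\section{Path Schubert polynomials}

We now combine the two multiplication rules into a generating function for paths,
and we express the Gromov-Witten invariants through it. The description of the
monomials follows, first for complete and then for partial flags.
\medskip

Let us call a path in $\Gamma$ {\it admissible\/} if it is a concatenation
$\pi_1\circ\dots\circ\pi_n$ of possibly empty paths such that
\begin{itemize}
\item $\pi_k$ is $k$-admissible for $k=1,\dots,n-1$, and
\item $\pi_n$ is Lagrangian and has distinct labels.
\end{itemize}

Put $\E^{(k)}(y)=\sum_my^m\E_m^{(k)}$. If $u'$ and $v'$ are attached to $(u,v,d)$
as in Proposition~\ref{pr:lagrangian}, let $L_{u,v,d}(z)$ be the coefficient of
$\s_{v'}$ in
$$
\E^{(n)}(z_1)\cdots\E^{(n)}(z_n)\,\s_{u'}\big|_{q=0}.
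$$
This is a sum over chains in the Bruhat order, with positive coefficients. Define
the $\Z[q]$-linear operator $\mathcal L(z):\s_u\mapsto\sum L_{u,v,d}(z)\,q^d\s_v$.
Here the sum is over the pairs $(v,d)$ reached from $u$ by Lagrangian paths with
distinct labels.

The {\it symplectic path Schubert polynomials\/} $\S_{u,v}(y,z,q)$ are defined by
$$
\mathcal L(z)\,\E^{(n-1)}(y_{n-1})\cdots\E^{(1)}(y_1):\
\s_u\longmapsto\sum_{v\in W}\S_{u,v}\,\s_v .
$$
Thus $\S_{u,v}$ is a sum over the admissible paths from $u$ to $v$ with a chosen
decomposition, where each $\pi_k$ is recorded only by its endpoints and weight.
Each term is the weight of the path, times a factor $2^{c}\,y_k^{|\pi_k|}$ for each
$k<n$, times the factor $L(z)$ of $\pi_n$. All coefficients are nonnegative
integers.

\begin{theorem}
The polynomials $\S_{1,w}$, $w\in W$, do not involve $q$ and are linearly
independent. For all $u,v\in W$,
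$$
\S_{u,\wnot v}(y,z,q)=\sum_{w,\,d}\<\s_u,\s_v,\s_w\>_d\;q^d\,\S_{1,w}(y,z).
$$
\label{th:main}
\end{theorem}

This is the type $C$ counterpart of \cite[Theorem~4]{P1}. In particular,
$\S_{u,\wnot v}$ determines the quantum product $\s_u*\s_v$.

\begin{proof}
The classes $\s_w$, $w\in W^L$, are also indexed by the strict partitions $\lambda$
with $\lambda_1\le n$; we write them as $\s_\lambda$. By Pragacz's
theorem~\cite{Pra}, there is a homomorphism from the ring of Schur $Q$-functions
that sends $Q_\lambda$ to $\s_\lambda$ for these $\lambda$, and to $0$ for the
others. It sends $Q_{(m)}$ to $e_m^{(n)}$. The Cauchy identity for $Q$-functions
\cite[III.8]{Mac} therefore gives, in classical cohomology,
$$
\prod_{j=1}^n\sum_mz_j^m\,e_m^{(n)}=\sum_\lambda P_\lambda(z_1,\dots,z_n)\,\s_\lambda .
$$
By Theorem~\ref{th:pieri} at $q=0$ and Proposition~\ref{pr:lagrangian}, the
operator $\mathcal L(z)$ is {\it quantum\/} multiplication by the right-hand side.
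In particular, each $L_{u,v,d}(z)$ is nonzero, since the Schur $P$-polynomials
$P_\lambda(z_1,\dots,z_n)$ are linearly independent.

Using Theorem~\ref{th:pieri} again, we see that the operator defining the
$\S_{u,v}$ is quantum multiplication by its value at $1$, namely
$K=\sum_w\S_{1,w}\,\s_w$. By Lemma~\ref{le:classical} and induction on $k$, the
class $\E^{(k)}(y_k)\cdots\E^{(1)}(y_1)(1)$ does not involve $q$ and is supported on
$S_{k+1}$, for all $k<n$. By Proposition~\ref{pr:lagrangian}, applying
$\mathcal L(z)$ to $\s_u$ with $u\in S_n$ produces no $q$ either. Hence $K$ equals
its classical limit:
$$
K=\sum_\lambda\ \sum_{0\le m_k\le k}P_\lambda(z)\,y_1^{m_1}\cdots y_{n-1}^{m_{n-1}}\
\s_\lambda\cdot e_{m_1}^{(1)}\cdots e_{m_{n-1}}^{(n-1)}.
$$
The products $e_{m_1}^{(1)}\cdots e_{m_{n-1}}^{(n-1)}$ restrict to a basis of the
cohomology of $\SL_n/B$~\cite{FGP}, which is the fiber of $G/B$ over the Lagrangian
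Grassmannian. By the Leray-Hirsch theorem, the classes in this sum form a basis of
$\HH^*(G/B)$. Their coefficients are linearly independent, so the $\S_{1,w}$ are
linearly independent as well. The formula follows by taking the coefficient of
$\s_{\wnot v}$ in $K*\s_u$.
\end{proof}

\begin{corollary}
The monomials that occur in $\s_u*\s_v\in\QH^*(\Sp_{2n}/B)$ are exactly the weights
of the admissible paths from $u$ to $\wnot v$.
\label{cor:B}
\end{corollary}

\begin{proof}
By Theorem~\ref{th:main}, $q^d$ occurs if and only if its coefficient in
$\S_{u,\wnot v}$ is nonzero. Every admissible path gives a nonzero term, and there
are no cancellations.
\end{proof}

Now let $P$ be any parabolic subgroup, let $v\in W^P$, and let $\bar d$ be a degree
on $G/P$. Consider the configurations $X^{\tilde v}+2nd$ with
$\tilde v\in\wnot vW_P$ and $d$ lifting $\bar d$. They form one orbit of the affine
Weyl group of $\Phi_P$, which permutes its own alcoves simply transitively. So
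exactly one of them, $Y^+=X^{v^+}+2nd^+$, has $N_\alpha=1$ for all positive
$\alpha\in\Phi_P$.

\begin{corollary}
Let $u,v\in W^P$. The monomial $q^{\bar d}$ occurs in
$\s_u*\s_v\in\QH^*(\Sp_{2n}/P)$ if and only if $\Gamma$ has an admissible path of
weight $q^{d^+}$ from $u$ to $v^+$.
\label{cor:P}
\end{corollary}

\begin{proof}
Let $C_{u,w}^Y$ be the coefficient of $\s_Y$ in $\s_u*\s_w\in\QH^*(G/B)$. Let $Y^0$
be the configuration in the above orbit that has $N_\alpha=0$ for all positive
$\alpha\in\Phi_P$. The Peterson-Woodward comparison formula~\cite{Woo} says that
$\<\s_u,\s_v,\s_w\>_{\bar d}=C_{u,w}^{Y^0}$ for $w\in W^P$. We also use the
following facts about a simple root $\alpha$, due to Leung and Li
\cite[Theorem~1.1]{LL1}.
\begin{itemize}
\item[(i)] $C_{u,w}^Y=0$ unless $N_\alpha(Y)\le N_\alpha(X^u)+N_\alpha(X^w)$.
\item[(ii)] If these three numbers are $0$, then $C_{u,w}^Y=C_{u,ws_\alpha}^{Y'}$,
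where $Y'$ is the reflection of $Y$ in the hyperplane $\alpha=0$.
\end{itemize}
Apply (ii) along a reduced word for the longest element $w_P$ of $W_P$. This gives
$\<\s_u,\s_v,\s_w\>_{\bar d}=C_{u,ww_P}^{Y^+}$. By (i), $C_{u,w'}^{Y^+}$ vanishes
unless $w'$ has a descent at each simple root of $\Phi_P$, that is, unless
$w'=ww_P$ with $w\in W^P$. Hence $q^{\bar d}$ occurs in $\s_u*\s_v$ on $G/P$ if and
only if $q^{d^+}$ occurs in $\s_u*\s_{\wnot v^+}$ on $G/B$. It remains to apply
Corollary~\ref{cor:B}.
\end{proof}

This reduction does not depend on the Lie type. Together with
\cite[Corollary~5]{P1}, it also describes the monomials for every $\SL_n/P$.

The proof of Theorem~\ref{th:main} does not carry over to the orthogonal groups.
If the Lagrangian Grassmannian is replaced by the maximal orthogonal one, then the
class $K$ acquires quantum terms. Already in type $B_2$, with $\alpha_2$ short,
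formula (\ref{eq:Chevalley}) gives
$\s_{s_2s_1s_2}*\s_{s_1}=\s_{\wnot}+q_1q_2$. A path description for the remaining
types is left open.

\begin{thebibliography}{BCMP2}

\bibitem[BS]{BS} N.~Bergeron, F.~Sottile, A Pieri-type formula for isotropic flag
manifolds, {\it Trans. Amer. Math. Soc.} 354 (2002).

\bibitem[BFP]{BFP} F.~Brenti, S.~Fomin, A.~Postnikov, Mixed Bruhat operators and
Yang-Baxter equations for Weyl groups, {\it Int. Math. Res. Not.} (1999).

\bibitem[BCMP1]{BCMP1} A.~Buch, P.-E.~Chaput, L.~Mihalcea, N.~Perrin, Finiteness of
cominuscule quantum $K$-theory, arXiv:1011.6658.

\bibitem[BCMP2]{BCMP2} A.~Buch, P.-E.~Chaput, L.~Mihalcea, N.~Perrin, Positivity of
minuscule quantum $K$-theory, arXiv:2205.08630.

\bibitem[BCLM]{BCLM} A.~Buch, S.~Chung, C.~Li, L.~Mihalcea, Euler characteristics in
the quantum $K$-theory of flag varieties, {\it Selecta Math.} 26 (2020).

\bibitem[CMP]{CMP} P.-E.~Chaput, L.~Manivel, N.~Perrin, Affine symmetries of the
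equivariant quantum cohomology ring of rational homogeneous spaces,
{\it Math. Res. Lett.} 16 (2009).

\bibitem[FGLX]{FGLX} N.~Fan, P.~Guo, C.~Li, R.~Xiong, Schubert calculus in the eye
of the storm, arXiv:2611.25956.

\bibitem[FGP]{FGP} S.~Fomin, S.~Gelfand, A.~Postnikov, Quantum Schubert
polynomials, {\it J. Amer. Math. Soc.} 10 (1997).

\bibitem[FW]{FW} W.~Fulton, C.~Woodward, On the quantum product of Schubert
classes, {\it J. Algebraic Geom.} 13 (2004).

\bibitem[GGG]{GGG} J.~Gao, S.~Gao, Y.~Gao, Quantum Bruhat graphs and tilted
Richardson varieties, arXiv:2309.01309; Tilted Richardson varieties,
arXiv:2602.05326.

\bibitem[HL]{HL} X.~He, T.~Lam, Projected Richardson varieties and affine Schubert
varieties, {\it Ann. Inst. Fourier} 65 (2015).

\bibitem[HY]{HY} X.~He, Q.~Yu, Affine realization of tilted Richardson varieties,
arXiv:2610.14991.

\bibitem[KM]{KM} A.~N.~Kirillov, T.~Maeno, Noncommutative algebras related with
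Schubert calculus on Coxeter groups, arXiv:math/0310068.

\bibitem[KoM]{KoM} J.~Koll\'ar, S.~Mori, {\it Birational Geometry of Algebraic
Varieties}, Cambridge University Press, 1998.

\bibitem[LS]{LS} T.~Lam, M.~Shimozono, Quantum cohomology of $G/P$ and homology of
affine Grassmannian, {\it Acta Math.} 204 (2010).

\bibitem[Len]{Len} C.~Lenart, From Macdonald polynomials to a charge statistic
beyond type $A$, {\it J. Combin. Theory Ser. A} 119 (2012).

\bibitem[LL1]{LL1} N.~C.~Leung, C.~Li, Classical aspects of quantum cohomology of
generalized flag varieties, arXiv:1107.4744.

\bibitem[LL2]{LL2} N.~C.~Leung, C.~Li, Quantum Pieri rules for tautological
subbundles, arXiv:1308.4298.

\bibitem[Mac]{Mac} I.~G.~Macdonald, {\it Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem[P1]{P1} A.~Postnikov, Quantum Bruhat graph and Schubert polynomials,
arXiv:math/0206077.

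\bibitem[P2]{P2} A.~Postnikov, Affine approach to quantum Schubert calculus,
{\it Duke Math. J.} 128 (2005).

\bibitem[Pra]{Pra} P.~Pragacz, Algebro-geometric applications of Schur $S$- and
$Q$-polynomials, {\it Lecture Notes in Math.} 1478, Springer, 1991.

\bibitem[SW]{SW} R.~Shifler, C.~Withrow, Minimum quantum degrees for isotropic
Grassmannians in types $B$ and $C$, arXiv:2004.00084.

\bibitem[Woo]{Woo} C.~Woodward, On D.~Peterson's comparison formula for
Gromov-Witten invariants of $G/P$, {\it Proc. Amer. Math. Soc.} 133 (2005).

\end{thebibliography}

\end{document}
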